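\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title[Tail asymptotics for networks: a short proof]{Tail asymptotics for
monotone-separable networks: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10, 60K25}
\keywords{large deviations, queueing networks, maximal dater}

\begin{document}

\begin{abstract}
The maximal dater $Z$ of a stationary network is the time it needs to empty
once arrivals are cut off. A theorem of Lelarge states that, in a
monotone-separable network with light-tailed i.i.d.\ input,
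$x^{-1}\log\Prob(Z>x)$ converges to a constant $-\theta^*$ defined through a
logarithmic moment generating function. We give a short proof from the axioms:
the upper bound is a linear recursion and the lower bound is one application of
H\"older's inequality. The statement has to be amended in one boundary case,
where it is false: examples show that the limit need not exist there. The upper
limit equals $-\theta^*$ without exception.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be the stationary workload, just after an arrival, of a stable
$GI/GI/1$ queue with service time $\sigma$ and inter-arrival time $\tau$. When
$\sigma$ has a finite exponential moment, it is classical that
\begin{equation}\label{eq:ssq}
\lim_{x\to\infty}\frac1x\log\Prob(Z>x)=-\theta^*,\qquad
\theta^*=\sup\{\theta>0:\ \E[e^{\theta(\sigma-\tau)}]<1\};
\end{equation}
sharper estimates are in Iglehart \cite{igl} and Pakes \cite{pak}. Lelarge
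\cite[Theorem 2.2]{lel} stated the analogue of \eqref{eq:ssq} for the
monotone-separable networks of Baccelli and Foss \cite{bf95}, a class that
includes tandem queues, multiserver queues and generalized Jackson networks.
The workload is then replaced by the maximal dater, for which there is in general
no closed formula. His proof combines the G\"artner--Ellis theorem, a truncation,
and a family of bounding single server queues whose decay rates are shown to
converge to $\theta^*$.

We give a proof that needs none of these. It starts from the axioms of the class
and uses Fekete's lemma, H\"older's inequality and one-sided derivatives of
convex functions.

The theorem cannot be proved exactly as printed in \cite{lel}, because
\emph{it is false in one boundary case}. Let $Z_0$ be the time that a lone
customer spends in the network, and let $\eta$ be the abscissa of convergence of
its moment generating function. If $\theta^*=\eta<\infty$ and, in addition,
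$x^{-1}\log\Prob(Z_0>x)$ does not converge, then $x^{-1}\log\Prob(Z>x)$ may fail
to converge. We prove the full statement in all other cases, and we prove it in
every case with $\limsup$ in place of $\lim$. We also show that every
light-tailed law of $Z_0$ for which $x^{-1}\log\Prob(Z_0>x)$ does not converge
gives a counterexample.

Section \ref{sec:main} sets up the model and states the theorem. Section
\ref{sec:case} contains the counterexamples and a discussion of earlier work.
The proof is in Section \ref{sec:proof}, which does not depend on Section
\ref{sec:case}.

\section{Tail asymptotics for monotone-separable networks}\label{sec:main}

An input is a non-decreasing sequence $N=\{T_n\}_{n\in\mathbb Z}$ of arrival
times, ties being allowed. Customer $n$ carries a mark $\zeta_n$, which encodes
its service times and route. For $m\le n$, the real number
\[
X_{[m,n]}=X_{[m,n]}(N)=f_{n-m+1}\big((T_\ell,\zeta_\ell)_{m\le \ell\le n}\big)
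\]
is the time at which activity stops when only customers $m,\dots,n$ are
admitted; the $f_k$ are fixed measurable functions. Following \cite{bf95}, the
network is \emph{monotone-separable} if, for all inputs and marks:
\begin{enumerate}
\item \textbf{Causality:} $X_{[m,n]}(N)\ge T_n$.
\item \textbf{External monotonicity:} $X_{[m,n]}(N')\ge X_{[m,n]}(N)$ if
$T'_k\ge T_k$ for all $k$.
\item \textbf{Homogeneity:} $X_{[m,n]}(N+c)=X_{[m,n]}(N)+c$ for all real $c$.
\item \textbf{Separability:} $X_{[m,n]}(N)=X_{[\ell+1,n]}(N)$ if $m\le\ell<n$
and $X_{[m,\ell]}(N)\le T_{\ell+1}$.
\end{enumerate}

\begin{example}
In the infinite server queue, the mark is a service time $\sigma_n\ge0$ and
$X_{[m,n]}=\max_{m\le k\le n}(T_k+\sigma_k)$. The first three properties are
clear. The fourth holds because
$X_{[m,n]}=\max(X_{[m,\ell]},X_{[\ell+1,n]})$ and
$X_{[\ell+1,n]}\ge T_{\ell+1}$.
\end{example}

\subsection{Stability and stationary maximal daters}

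Let $N^0$ be the input with all arrivals at time $0$, and put
\[
\tau_n=T_{n+1}-T_n,\qquad Z_{[m,n]}=X_{[m,n]}(N)-T_n,\qquad
S_{[m,n]}=X_{[m,n]}(N^0).
\]
Thus $S_{[m,n]}$, written $Z_{[m,n]}(N^0)$ in \cite{lel}, is the time needed to
clear customers $m,\dots,n$ when they arrive together. Both $Z_{[m,n]}$ and
$S_{[m,n]}$ are non-negative. By homogeneity, $Z_{[m,n]}$ is a function of
$\zeta_m,\dots,\zeta_n$ and $\tau_m,\dots,\tau_{n-1}$, and
$Z_n:=Z_{[n,n]}=S_{[n,n]}$ is a function of $\zeta_n$.

We recall in Section \ref{sec:bounds} why $Z_{[-n,0]}$ is non-decreasing in $n$
and $S$ is subadditive. The \emph{stationary maximal dater} is
$Z=\lim_{n\to\infty}Z_{[-n,0]}$. Our assumptions are those of \cite{lel}.
\begin{itemize}
\item \textbf{(AA)} The $\tau_n$ are i.i.d., have finite mean $a$, and are
independent of the marks.
\item \textbf{(AZ)} The marks are i.i.d., and
$\eta:=\sup\{\theta\ge0:\E[e^{\theta Z_0}]<\infty\}>0$.
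\item \textbf{Stability:} $\gamma:=\lim_n\E[S_{[1,n]}]/n<a$.
\end{itemize}

\subsection{Moment generating function and tail asymptotics}

For $\theta\ge0$ let
\[
\Lambda_Z(\theta)=\lim_{n\to\infty}\frac1n\log\E[e^{\theta S_{[1,n]}}],\qquad
\Lambda_T(-\theta)=\log\E[e^{-\theta\tau_0}];
\]
the limit exists by Lemma \ref{lem:mgf}. Put
\[
\Lambda(\theta)=\Lambda_Z(\theta)+\Lambda_T(-\theta),\qquad
\theta^*=\sup\{\theta>0:\ \Lambda(\theta)<0\}.
\]

\begin{theorem}\label{th:main}
Under the assumptions above, $0<\theta^*\le\eta$ and
\begin{equation}\label{eq:limsup}
\limsup_{x\to\infty}\frac1x\log\Prob(Z>x)=-\theta^*.
\end{equation}
Moreover,
\begin{equation}\label{eq:lim}
\lim_{x\to\infty}\frac1x\log\Prob(Z>x)=-\theta^*
\end{equation}
as soon as one of the following holds:
\begin{itemize}
\item[(a)] $\theta^*<\eta$;
\item[(b)] $x^{-1}\log\Prob(Z_0>x)$ has a limit in $[-\infty,0]$ as
$x\to\infty$.
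\end{itemize}
\end{theorem}

Markov's inequality and the identity
$\E[e^{\theta Z_0}]=1+\int_0^\infty\theta e^{\theta x}\Prob(Z_0>x)\,dx$ give
\begin{equation}\label{eq:eta}
\limsup_{x\to\infty}\frac1x\log\Prob(Z_0>x)=-\eta .
\end{equation}
So (b) is automatic when $\eta=\infty$. It also holds when $Z_0$ has, for
instance, a gamma or phase-type law. In \cite{lel}, \eqref{eq:lim} is asserted
with neither (a) nor (b).

\section{A case study: the boundary $\theta^*=\eta$}\label{sec:case}

\subsection{The infinite server queue}

The following result shows that, for any given arrival process, (b) is exactly
the condition on the law of $Z_0$ under which \eqref{eq:lim} holds for all
networks.

\begin{proposition}\label{prop:inf}
Consider the infinite server queue with renewal arrivals, $0<a<\infty$, and
i.i.d.\ light-tailed service times independent of the arrivals. It satisfies the
assumptions of Theorem \ref{th:main}, with $Z_0=\sigma_0$ and $\theta^*=\eta$.
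For this queue, \eqref{eq:lim} holds if and only if {\rm(b)} holds.
\end{proposition}

\begin{proof}
Here $S_{[1,n]}=\max_{1\le i\le n}\sigma_i$, so
$\E[e^{\theta\sigma_0}]\le\E[e^{\theta S_{[1,n]}}]\le n\E[e^{\theta\sigma_0}]$.
Hence $\Lambda_Z$ vanishes on $[0,\eta)$ and is infinite on $(\eta,\infty)$, and
$\gamma=0$ by Jensen's inequality. As $\Lambda_T(-\theta)<0$ for $\theta>0$, we
get $\theta^*=\eta$.

Let $G(x)=\Prob(\sigma_0>x)$, and choose $C,\epsilon>0$ with
$G(y)\le Ce^{-\epsilon y}$ for $y\ge0$. Since $G$ is non-increasing,
$G(x+y)\le G(x)^qG(y)^{1-q}$ for $x,y\ge0$ and $0<q<1$. A union bound in
$Z=\sup_{k\ge0}(\sigma_{-k}-(T_0-T_{-k}))$ gives
\[
G(x)\le\Prob(Z>x)\le\sum_{k\ge0}\E[G(x+T_0-T_{-k})]
\le G(x)^q\,C^{1-q}\sum_{k\ge0}e^{k\Lambda_T(-(1-q)\epsilon)},
\]
and the last series converges. Letting $q\uparrow1$, we see that
$x^{-1}\log\Prob(Z>x)$ and $x^{-1}\log G(x)$ have the same upper and lower
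limits. The claim follows from \eqref{eq:eta}.
\end{proof}

\begin{example}
With a normalizing constant $c$, let
\begin{equation}\label{eq:law}
\Prob(\sigma_0=4^j)=c\exp(-4^j),\qquad j\ge0 .
\end{equation}
Then $\eta=1$, while $G(4^j)\sim c\exp(-4\cdot4^j)$. So the $M/GI/\infty$ queue
with this service law has $\theta^*=1$ and
$\liminf x^{-1}\log\Prob(Z>x)=-4$.
\end{example}

\subsection{Queues in tandem}

The failure also occurs in the main example of \cite{lel}, two single server
queues in tandem in which customer $n$ has the same service time $\sigma_n$ at
both stations. This network is monotone-separable, with
\[
X_{[m,n]}=\max_{m\le p\le q\le n}\big(T_p+\sigma_p+\dots+\sigma_n+\sigma_q\big);
\]
see \cite[Section 2.6.1]{bf04}. Give $\sigma_0$ the law \eqref{eq:law}, put
$\phi(\theta)=\E[e^{\theta\sigma_0}]$, and take $\tau_n=a$ constant and so large
that $r(\theta):=\phi(\theta)e^{-\theta a}$ satisfies $r(3/4)<1$. By convexity,
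$r<1$ on $(0,3/4]$ and $\gamma=\E[\sigma_0]<a$.

\begin{proposition}\label{prop:tandem}
For this network $\theta^*=1/2$, but
$\liminf_{x\to\infty}x^{-1}\log\Prob(Z>x)\le-9/16$.
\end{proposition}

\begin{proof}
We have $Z_0=2\sigma_0$, so $\eta=1/2$. Since
$S_{[1,n]}=\sum_{i=1}^n\sigma_i+\max_{1\le i\le n}\sigma_i$,
\[
\phi(\theta)^n\le\E[e^{\theta S_{[1,n]}}]\le n\,\phi(2\theta)\phi(\theta)^{n-1}.
\]
Hence $\Lambda=\log r<0$ on $(0,1/2)$, and $\theta^*=\eta=1/2$.

Write $R_k=\sigma_{-k}+\dots+\sigma_0-ka$, so that
$Z=\sup_{0\le i\le k}(R_k+\sigma_{-i})$. Let $x=4^j$. Every service time is
either at most $x/4$ or at least $x$. So if $Z>x$, then either $R_k>3x/4$ for
some $k$, or $\sigma_{-i}\ge x$ and $R_k+\sigma_{-i}>0$ for some $i\le k$.
Chernoff bounds with parameters $3/4$ and $1/8$ give
\[
\Prob(Z>x)\le e^{-9x/16}\phi(\tfrac34)\sum_{k\ge0}r(\tfrac34)^k
+\E[e^{\sigma_0/4};\sigma_0\ge x]\sum_{k\ge0}(k+1)\,r(\tfrac18)^k .
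\]
Both series converge, and $\E[e^{\sigma_0/4};\sigma_0\ge x]=O(e^{-3x/4})$.
\end{proof}

Thus case 2 of \cite[Corollary 3.1]{lel} and the (max,plus) statement
\cite[Theorem 1]{lel08} also need an extra hypothesis such as (a) or (b).

\subsection{Comparison with the literature}

The closest work is \cite{lel}, to which the formula for $\theta^*$ and the
subadditive construction of $\Lambda_Z$ are due. Its proof of the upper bound,
and of the lower bound in case (a), is replaced here by shorter arguments. For
$\theta^*=\eta$, Section 4.3 of \cite{lel} truncates at a level $K$ and argues
that the truncated version of $\Lambda_Z(\theta)$ tends to infinity with $K$ when
$\theta>\eta$. That argument selects an index $n$ that nearly attains an infimum
and then lets $K\to\infty$, although $n$ depends on $K$. In the infinite server
queue, the truncated function is identically zero for every $K$. What the
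truncation does prove is recovered in Remark \ref{rem:trunc}. We know of no
earlier mention of this exception.

The pathwise inequalities of Lemma \ref{lem:path} are variants of those of
Baccelli and Foss \cite{bf95}, \cite[Lemmas 1, 2 and 5]{bf04}; see also
\cite[Proposition 4.1]{lel}. Grouping customers into blocks is their idea as well.
We use it in a geometric drift estimate, of the kind found in Hajek \cite{haj},
with a block length chosen for each $\theta$. This avoids the bounding queues and
their decay rates.

For the lower bound, looking back over a number of customers proportional to $x$
is the usual strategy; see Glynn and Whitt \cite{gw} and Duffy, Lewis and
Sullivan \cite{dls}. Deducing such a bound from a limiting moment generating
function goes back at least to Plachky and Steinebach \cite{ps}. Our H\"older
step is the Paley--Zygmund argument. It needs only the right derivative of
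$\Lambda$ at $\theta^*$, and no change of measure, Legendre transform or exposed
point. For the special case of tandem queues, see Ganesh \cite{ga} and the
elementary proof of Foss \cite{foss}.

\section{Proof of the tail asymptotics}\label{sec:proof}

\subsection{Upper and lower bounds for the maximal dater}\label{sec:bounds}

\begin{lemma}\label{lem:path}
For every input,
\begin{itemize}
\item[(i)] $X_{[m,n]}\ge T_m+S_{[m,n]}$ for $m\le n$;
\item[(ii)] $X_{[m,n]}\ge X_{[m+1,n]}$ for $m<n$;
\item[(iii)] $X_{[m,n]}\le\max(X_{[m,\ell]},T_n)+S_{[\ell+1,n]}$ for
$m\le\ell<n$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we move some arrivals and apply external monotonicity. For (i), move
arrivals $m,\dots,n$ back to $T_m$ and use homogeneity. For (ii), move arrival
$m$ back to $T_m-Z_m$. Alone, this customer would then finish at
$T_m\le T_{m+1}$, so separability removes it. For (iii), move arrivals
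$\ell+1,\dots,n$ forward to $c=\max(X_{[m,\ell]},T_n)$. Separability removes
customers $m,\dots,\ell$, and the others finish at $c+S_{[\ell+1,n]}$ by
homogeneity.
\end{proof}

By (ii), $Z_{[-n,0]}$ is non-decreasing in $n$, so $Z\ge Z_0$. For the input
$N^0$, (ii) and (iii) give
\begin{equation}\label{eq:sub}
Z_n\le S_{[m,n]}\le S_{[m,\ell]}+S_{[\ell+1,n]}\qquad(m\le\ell<n).
\end{equation}
For $n\ge1$ put $W_n=S_{[1-n,0]}-(T_0-T_{-n})$. Subtracting $T_0$ in (i) and
(iii) gives the two bounds that we need:
\begin{align}
Z&\ge Z_{[1-n,0]}\ge W_n,\label{eq:low}\\
Z_{[m,0]}&\le\max\big(Z_{[m,-n]}+W_n,\ S_{[1-n,0]}\big)
\qquad(m\le-n).\label{eq:up}
\end{align}

\subsection{Moment generating function}

For $\theta\ge0$, let
\[
M_n(\theta)=\E[e^{\theta W_n}]=\E[e^{\theta S_{[1,n]}}]\,e^{n\Lambda_T(-\theta)}.
\]

\begin{lemma}\label{lem:mgf}
The limit $\Lambda(\theta)=\lim_n n^{-1}\log M_n(\theta)$ exists. It is finite
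and convex on $[0,\eta)$, infinite on $(\eta,\infty)$, and negative for small
$\theta>0$. In particular $0<\theta^*\le\eta$.
\end{lemma}

\begin{proof}
If $\E[e^{\theta Z_0}]=\infty$, every $M_n(\theta)$ is infinite by
\eqref{eq:sub}. Otherwise $M_1(\theta)<\infty$, and $M_{n+k}\le M_nM_k$ by
\eqref{eq:sub} and independence. By Fekete's lemma the limit then exists and
equals $\inf_n n^{-1}\log M_n(\theta)$. It is at least
$\Lambda_T(-\theta)>-\infty$, and it is convex as a limit of convex functions.
Since $\gamma<a$, there is an $n$ with $M_n'(0+)=\E[W_n]<0$. For this $n$ and
small $\theta>0$ we get $\Lambda(\theta)\le n^{-1}\log M_n(\theta)<0$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
If $\theta^*<\eta$, then
$\liminf_{x\to\infty}x^{-1}\log\Prob(Z>x)\ge-\theta^*$.
\end{lemma}

\begin{proof}
The convex function $\Lambda$ is finite, hence continuous, near $\theta^*$, so
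$\Lambda(\theta^*)=0$. It takes negative values to the left of $\theta^*$, so its
right derivative $\alpha$ at $\theta^*$ is positive. Fix $0<b<\alpha$ and
$\theta^*<t<u<\eta$. Split $M_n(t)$ according to whether $W_n\le bn$ or
$W_n>bn$, and use H\"older's inequality and \eqref{eq:low} on the second part:
\[
M_n(t)\le e^{(t-\theta^*)bn}M_n(\theta^*)+M_n(u)^{t/u}\,\Prob(Z>bn)^{1-t/u}.
\]
The left side grows at exponential rate $\Lambda(t)\ge(t-\theta^*)\alpha$. The
first term on the right grows at the smaller positive rate $(t-\theta^*)b$. So
the last term is at least $1$ for large $n$, that is,
$\Prob(Z>bn)\ge M_n(u)^{-t/(u-t)}$. Taking $n=\lceil x/b\rceil$ gives
\[
\liminf_{x\to\infty}\frac1x\log\Prob(Z>x)\ge-\frac tb\cdot\frac{\Lambda(u)}{u-t}.
\]
Let $b\uparrow\alpha$ and $t\downarrow\theta^*$, and then $u\downarrow\theta^*$.
As $\Lambda(u)/(u-\theta^*)\to\alpha$, the right side tends to $-\theta^*$.
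\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
If $\theta>0$ and $\Lambda(\theta)<0$, then $\E[e^{\theta Z}]<\infty$.
\end{lemma}

\begin{proof}
Choose $n$ with $\rho:=M_n(\theta)<1$. Let
$C=\E[e^{\theta S_{[1,n]}}]<\infty$ and $v_k=\E[e^{\theta Z_{[-kn,0]}}]$. The
variable $Z_{[-(k+1)n,-n]}$ has the law of $Z_{[-kn,0]}$. It is independent of
$W_n$, which involves only $\zeta_{1-n},\dots,\zeta_0$ and
$\tau_{-n},\dots,\tau_{-1}$. So \eqref{eq:up} gives
\[
v_{k+1}\le\rho\,v_k+C .
\]
Since $v_0\le C$ by \eqref{eq:sub}, we have $v_k\le C/(1-\rho)$ for all $k$. By
monotone convergence, $\E[e^{\theta Z}]\le C/(1-\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lem:mgf} gives $0<\theta^*\le\eta$. Lemma \ref{lem:upper} and Markov's
inequality give $\limsup x^{-1}\log\Prob(Z>x)\le-\theta^*$. If $\theta^*<\eta$,
Lemma \ref{lem:lower} yields \eqref{eq:lim}, and hence \eqref{eq:limsup}. If
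$\theta^*=\eta$, then $Z\ge Z_0$ and \eqref{eq:eta} yield \eqref{eq:limsup}, and
under (b) they yield \eqref{eq:lim}.
\end{proof}

\begin{remark}\label{rem:trunc}
Some networks satisfy \eqref{eq:lim} although (a) and (b) both fail, and the same
proof covers all those that the truncation of \cite{lel} can reach. Let
$S^K_{[m,n]}$ equal $S_{[m,n]}$ if $Z_m,\dots,Z_n\le K$, and $0$ otherwise. This
array is subadditive, and $0\le S^K_{[1,n]}\le nK$. Define $W^K_n$,
$\Lambda_Z^K$, $\Lambda^K$ and $\theta^K$ from it as $W_n$, $\Lambda_Z$,
$\Lambda$ and $\theta^*$ were defined from $S$. Then $W_n^K\le Z$, and
$\Lambda^K\le\Lambda$ is convex, finite on $[0,\infty)$ and negative for small
$\theta>0$. The proof of Lemma \ref{lem:lower} uses nothing else, so
$\liminf x^{-1}\log\Prob(Z>x)\ge-\theta^K$ for every $K$. Hence \eqref{eq:lim}
holds whenever $\theta^K\to\theta^*$.

For the single server queue,
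$\Lambda_Z^K(\theta)=\max(0,\log\E[e^{\theta\sigma};\sigma\le K])$ increases to
$\Lambda_Z(\theta)$. Since $\Lambda>0$ on $(\theta^*,\infty)$ by convexity,
$\theta^K\to\theta^*$, and we recover \eqref{eq:ssq} with no extra condition.
\end{remark}

\end{document}
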